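\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}\def\m{{\mathfrak m}}\def\la{\lambda}\def\om{\omega}
\def\al{\alpha}\def\ka{\kappa}\def\ga{\gamma}
\def\Sk{{\rm Sk}}\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\gr{{\rm gr}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On unitary representations of skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the skein algebra of a closed surface for an arbitrary simple Lie
algebra $\g$ via the eigenvalues of Wilson loops. If the genus exceeds an
explicit bound depending only on $\g$, we show that it has no unitary
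representation by bounded operators unless $q$ is a root of unity. Thus
unitarity of the observables forces the Chern--Simons level to be rational.
\end{abstract}
\maketitle

In Chern--Simons theory with compact gauge group, gauge invariance of the
action requires the level to be an integer \cite{Wi}. The algebra of Wilson
loops on a closed surface carries no such restriction. It is defined for any
value of the quantum parameter $q$, as a moduli algebra \cite{AGS}, \cite{BR}
or as a skein algebra, see \cite{BFR}. Its Hilbert space representations were
constructed in \cite{AS} at special roots of unity. This raises the problem
whether the algebra itself rules out irrational levels: can it act by bounded
operators on a Hilbert space, with reversal of a loop giving the adjoint, when
$q$ is not a root of unity? For the torus it can. We show that for every simple
Lie algebra $\g$ and every sufficiently large genus it cannot
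(Theorem \ref{main}). We have not found an answer for closed surfaces of genus
$\geq2$ in the literature; Section \ref{known} reviews the closest results. We
do not settle the cases of small genus.

The Wilson loops along a separating curve generate a commutative algebra, which
we treat as a Cartan subalgebra. The operators shifting its weights have poles
on the walls of the maximal torus. At a weight on a wall they should therefore
produce a Jordan block, which cannot occur in a unitary representation. This
way of excluding a singular weight was used by Wenzl for $U'_q\mathfrak{so}_3$
in \cite[Section 6.2]{W3}, where the matrix coefficients are explicit. In
higher rank we have no such formulas, and the main difficulty is to show that
the shift operators do not vanish. We show that their vanishing would produce
marked points whose braiding is a scalar. The relations of the surface braid
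group then impose an equation on the weight, with a term proportional to the
genus, and its sign prevents the vanishing.

The paper is organized as follows. Section 1 contains definitions, known
representations and a finiteness result. In Section 2 we prove some identities
in the annulus. They are used in Section 3 to translate modules for a surface
with one hole; the genus enters in Proposition \ref{bound}. In Section 4 we
glue two such surfaces, and show that diagonalizable modules have no singular
weights but do have long arithmetic progressions of weights. The main theorem
is deduced in Section 5. The last section discusses its limitations and related
methods.

\section{Definitions and known representations}

\subsection{Definitions}
Let $\g$ be a simple complex Lie algebra with weight lattice $P$, Weyl group
$W$, simple roots $\al_i$ and fundamental weights $\om_i$, and let
$\rho=\sum\om_i$. Short roots have squared length 2. We fix
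$\hbar\in\C\setminus\pi i\Q$ and write $q^x=e^{\hbar x}$. So $q$ is not a root
of unity. Let $\mathcal C$ be the semisimple ribbon category of
finite-dimensional type 1 modules of $U_q\g$. We write $V_\nu$ for the simple
module with highest weight $\nu$, and $V(\mu)$ for the one with extremal weight
$\mu\in P$. The twist acts on $V_\nu$ by $q^{c(\nu)}$, where
$c(\nu)=(\nu,\nu+2\rho)$.

Let $T=\Hom(P,\C^*)$, $S=\C[T]$ and $R=S^W$. Then $S$ is a free $R$-module of
rank $|W|$ \cite{St}. Let $\Delta\in S$ be the Weyl denominator. We call
$t\in T$ \emph{singular} if $\Delta(t)=0$, i.e.\ if $t(\al)=1$ for some root
$\al$. For $\mu\in P$ define $q^{2\mu}\in T$ by $\beta\mapsto
q^{2(\mu,\beta)}$, and put $t[\mu]=tq^{2\mu}$. The quantum dimension of
$V_\nu$ is $d_\nu=\Delta(q^{2(\nu+\rho)})/\Delta(q^{2\rho})\neq0$.

As $\R$ is divisible, there is a homomorphism $\ell:\C^*\to\R$ with
$\ell(q^x)=x$ for $x\in\Q$. We fix one, and define $\la(t)\in P\otimes\R$ by
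$\ell(t(\beta))=2(\beta,\la(t))$. Then
$$\la(t[\mu])=\la(t)+\mu,\qquad \la(wt)=w\la(t),\qquad\la(t^{-1})=-\la(t).$$

The skein category $\Sk(X)$ of an oriented surface $X$ has as objects finite
sets of framed points colored by $\mathcal C$. Its morphisms are linear
combinations of colored ribbon graphs in $X\times[0,1]$, modulo the relations
which hold in $\mathcal C$; see \cite{Co}, \cite{GJS}. An $\Sk(X)$-\emph{module}
is a linear functor to vector spaces. Throughout, $\Sigma$ is a closed connected
oriented surface of genus $g$, and $A=\End_{\Sk(\Sigma)}(\emptyset)$ is its
skein algebra. An oriented simple closed curve $\delta$ colored by $V$ gives
the Wilson loop $W_V(\delta)\in A$. Sending the character of $V$ to
$W_V(\delta)$ defines a homomorphism $R\to A$. Reversing $\delta$ replaces $V$
by $V^*$, and hence $z\in R$ by $t\mapsto z(t^{-1})$.

\begin{definition}
A \emph{unitary representation} of $A$ is a unital homomorphism $\pi$ into the
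bounded operators on a nonzero Hilbert space such that
\begin{equation}\label{unitary}
\pi(W_V(\delta))^*=\pi(W_{V^*}(\delta))\quad\text{for all }V
\end{equation}
and all simple closed curves $\delta$.
\end{definition}

\subsection{Known representations}\label{known}
The following results are not needed in our proofs.

1. Let $q=\exp(\pi i/d(k+h^\vee))$, where $d$ is the lacing number and
$h^\vee$ the dual Coxeter number. If the level $k$ is a positive integer, the
associated fusion category is unitary \cite{W2}, and the Wilson loops act on
finite-dimensional Hilbert spaces satisfying \eqref{unitary}, see \cite{AS}.

2. For $\g=\mathfrak{sl}_2$, the skein algebra of the torus embeds into the
noncommutative torus \cite{FG}. So it has unitary representations whenever
$|q|=1$.

3. Quantum Teichm\"uller theory \cite{CF} represents Wilson loops at irrational
level by self-adjoint operators. These are unbounded, as it quantizes a
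noncompact real form.

4. Positivity forces $q$ on the unit circle to be a root of unity for the
towers of Temperley--Lieb and Hecke algebras \cite{Jo}, \cite{W1}. Those
algebras act on objects with marked points. A unitary representation of $A$
gives no positivity for such objects, so these results do not apply here.

\subsection{A finiteness result}
The statements about $A$ in the next lemma were proved for $q$ a variable by
Baseilhac, Faitg and Roche \cite{BFR}. We need complex $q$, and follow their
method.

\begin{lemma}\label{noeth}
The algebra $A$ is finitely generated and Noetherian, and
$\Hom(\emptyset,Z)$ is a finitely generated right $A$-module for every object
$Z$ of $\Sk(\Sigma)$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\Sigma$ minus a disc, as its morphism spaces
surject onto those of $\Sigma$. View this surface as a disc with $2g$ bands.
Then $\Hom(\emptyset,Z)$ is the space of $U_q\g$-invariants in
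$Z\otimes\mathcal L$, where $\mathcal L$ is the internal skein algebra
\cite{Co}, \cite{GJS}. It is the direct sum, over all colorings
$(\nu_1,\dots,\nu_{2g})$ of the bands, of tensor products with a factor
$V_{\nu_j}$ or $V_{\nu_j}^*$ for each of the $4g$ ends. To multiply, one braids
corresponding ends next to each other and decomposes the tensor product on each
band.

Filter $\mathcal L$ by $\sum_j(\nu_j,2\rho)$. In $\gr\mathcal L$ only the top
components $V_\nu\otimes V_{\nu'}\to V_{\nu+\nu'}$ survive. So $\gr\mathcal L$
lies in a braided tensor product $\mathcal L'$ of $4g$ algebras of the form
$\bigoplus_\nu V_\nu$. It is the degree zero part for the grading which
compares the highest weights at the two ends of each band.

The algebra $\mathcal L'$ is generated by weight bases of the fundamental
modules at each end. Order these generators $u_1,u_2,\dots$ by end, then by
module, then by height of the weight. Within one end, the product composed with
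the braiding or its inverse is a nonzero multiple of the opposite product, by
Schur's lemma. Choose the direction of the last ordering to match the
triangularity of the $R$-matrix used between different ends. Then, for $j<i$,
$$u_iu_j\in\C^*u_ju_i+\sum_{s<j,\ r}(\C u_su_r+\C u_ru_s).$$
Such an algebra is Noetherian \cite[Proposition I.8.17]{BG}. Hence so is
$\gr\mathcal L$. Hilbert's argument with the projection onto invariants shows
that $(\gr\mathcal L)^{U_q\g}$ is Noetherian and that
$(Z\otimes\gr\mathcal L)^{U_q\g}$ is finitely generated over it. Being
connected graded, $(\gr\mathcal L)^{U_q\g}$ is also finitely generated. These
properties lift to the filtered objects.
\end{proof}

\section{Calculations in the annulus}

\subsection{Threading}
Consider an annulus around a hole, and an object $Z=Z_1\sqcup Z_2\sqcup\cdots$
placed along a radius, starting from the hole. For $z\in R$ let
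$z^{(j)}\in\End(Z)$ be $z$ on the circle which encloses the hole and the first
$j$ points. \emph{Threading} the hole with a strand colored $V_b$ gives a map
$\End(Z)\to\End_{\mathcal C}(V_b\otimes Z)$. We orient the circles so that
$z^{(j)}$ acts by $z(q^{2(a+\rho)})$ on the part $Z(a)$ of $V_b\otimes Z$
where the first $j+1$ factors fuse to $V_a$.

Fix $j$ and let $R$ act on $\End(Z)$ by precomposition with $z^{(j)}$. An
element of $\End(Z)\otimes_RS$ can be evaluated on $Z(a)$ at any
$t\in Wq^{2(a+\rho)}$.

\begin{lemma}\label{thread}
An element of $\End(Z)\otimes_RS$ is zero if all these evaluations vanish for
all $b$ sufficiently far from the walls of the dominant chamber.
\end{lemma}

\begin{proof}
The values of an $R$-basis of $S$ on a regular $W$-orbit form an invertible
matrix. So it suffices to consider an element $e\in\End(Z)$. This space embeds
into $\mathcal O\otimes\End_\C(Z)$, where $\mathcal O$ is the reflection
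equation algebra \cite{Co}, \cite{GJS}. Threading is given by the map
$\mathcal O\to U_q\g$ defined by the double braiding, which is injective for
$q$ not a root of unity \cite{BS}, \cite{VY}. Choose $0\neq z\in R$ vanishing
at $q^{2(b+\rho)}$ for all $b$ close to a wall. Then $ez^{(0)}$ vanishes on
every $V_b$, so it is zero \cite[5.11]{Ja}. As $U_q\g$ is a domain, $e=0$.
\end{proof}

We take $j=0$ unless stated otherwise. If $t=wq^{2(a+\rho)}$, the constituents
of $V_a\otimes V$ are $V_{a+w^{-1}\beta}$ for weights $\beta$ of $V$, with
multiplicity $\dim V[\beta]$ if $a$ is far from the walls. On such a
constituent, $z^{(1)}$ acts by $z(t[\beta])$. If $V=V_\om$, let $m$ be the
braid carrying $V$ once around the hole. It acts on this constituent by
$q^{c(a+w^{-1}\beta)-c(a)-c(\om)}=t(\beta)q^{(\beta,\beta)-c(\om)}$. We obtain
the following version of Kostant's relation \cite{K}, with products over the
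distinct weights of $V$:
\begin{align}
\prod_\beta\big(z^{(1)}-z(t[\beta])\big)&=0,\label{kostant}\\
\prod_\beta\big(m-t(\beta)q^{(\beta,\beta)-c(\om)}\big)&=0.\label{mono}
\end{align}

\subsection{Extremal projections}
For the rest of this section we fix $t_0\in T$ and a regular weight $\mu\in P$
whose closed Weyl chamber contains $\la=\la(t_0)$. Let $V=V(\mu)$, and let
$W_0$ be the stabilizer of $t_0$. As $\la+\mu$ is regular, $t_0[\mu]$ is not
singular and has trivial stabilizer.

\begin{lemma}\label{weights}
Let $\beta$ be a weight of $V$.

(a) If $t_0[\beta]\in Wt_0[\mu]$, then $\beta\in W_0\mu$.

(b) If $t_0[\mu-\beta]\in Wt_0$, then $\beta=\mu$.
\end{lemma}

\begin{proof}
We have $|\beta|\leq|\mu|$ and $(\la,\beta)\leq(\la,\mu)$. So
$|\la+\beta|=|\la+\mu|$ implies $\beta=w_1\mu$ with $w_1\la=\la$, as $\mu$ is
regular. If $t_0[\beta]=w(t_0[\mu])$, we get $w_1(\la+\mu)=w(\la+\mu)$. Hence
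$w=w_1$ and $wt_0=t_0$. If $t_0[\mu-\beta]=wt_0$, then
$\la+\mu=w(\la+w^{-1}\beta)$. So $w^{-1}\beta=w_1\mu$ as before, and $ww_1=1$.
\end{proof}

\begin{lemma}\label{proj}
There exist $f=f_\mu\in S\otimes R$ and $u=u_\mu\in S$ with $u(t_0)\neq0$ such
that
$$f(t,t[\beta])=\delta_{\beta,\mu}\,u(t)\Delta(t)$$
for all $t\in T$ and all weights $\beta$ of $V$.
\end{lemma}

\begin{proof}
Write $t=t_0e^x$. As $T$ is the maximal torus of a simply connected group,
$W_0$ is generated by the reflections for the roots with $t_0(\al)=1$. Near
$t_0$, $\Delta$ is a unit times the product $\Delta_0(x)$ of the positive ones
among these roots. By \cite{D}, the polynomials in $x$ have dual bases $(e_i)$,
$(e_i^*)$ over the $W_0$-invariants for the form given by
$\Delta_0^{-1}\sum_w{\rm sgn}(w)w$. Inverting this matrix identity gives
$$\sum_ie_i(x)e_i^*(wx)=\delta_{w,1}\Delta_0(x),\qquad w\in W_0.$$

Fix $n$ and let $p=t_0[\mu]$. As $p$ has trivial stabilizer, there are
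$z_i\in R$ with $z_i(pe^x)\equiv e_i^*(x)$ to order $n$, which vanish to order
$n$ at all $t_0[\beta]\notin Wp$. By Lemma \ref{weights}(a), the remaining
weights are $\beta=w\mu$ with $w\in W_0$, and for these
$z_i(t[\beta])=z_i(pe^{w^{-1}x})$. Choose $a_i\in S$ which agree with
$e_i\Delta/\Delta_0$ to order $n$ at $t_0$. Then $f_n=\sum a_i\otimes z_i$
satisfies $f_n(t,t[\beta])\equiv\delta_{\beta,\mu}\Delta(t)$ modulo the $n$-th
power of the maximal ideal $\mathfrak n$ of $t_0$.

The tuples $(f(t,t[\beta]))_\beta$ with $f\in S\otimes R$ form a submodule of a
free $S$-module of finite rank. We have shown that the class of
$(\delta_{\beta,\mu}\Delta)_\beta$ in the quotient $N$ lies in
$\bigcap_n\mathfrak n^nN$. By Krull's intersection theorem it is annihilated by
some $u\in1+\mathfrak n$.
\end{proof}

We write $f^{(j)}$ for $f$ with its second argument placed on the $j$-th
circle. After threading, $f^{(1)}$ is $u(t)\Delta(t)$ times the projection onto
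the constituent $V_{a+w^{-1}\mu}$ of $V_a\otimes V$, which has multiplicity one.

\begin{lemma}\label{ident}
(a) We have $(z^{(1)}-z(t[\mu]))f^{(1)}=0$ for all $z\in R$.

(b) Closing up the strand $V$ on the side away from the hole turns $f^{(1)}$
into $u(t)\Delta(t[\mu])$.

(c) Let $\mu=k\ka$ with $k\geq1$, and let $f_\ka$, $u_\ka$ be as in Lemma
\ref{proj} for the point $t_0[\mu]$. Then we have in
$\End(V(\mu)\sqcup V(\ka))\otimes_RS$
$$u_{\mu+\ka}(t)\,f_\ka(t[\mu],\cdot)^{(2)}f_\mu^{(1)}
=u_\mu(t)u_\ka(t[\mu])\Delta(t[\mu])\ \iota\,f_{\mu+\ka}^{(1)}\,p,$$
where $\iota$ and $p$ are the inclusion and projection for the summand
$V(\mu+\ka)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{thread}. Part (a) is clear. For (b), the partial trace of the
projection is $d_{a+w^{-1}\mu}/d_a=\Delta(t[\mu])/\Delta(t)$. In (c), both sides
are the same multiple of the projection onto $V_{a+w^{-1}(\mu+\ka)}$, which has
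multiplicity one in $V_a\otimes V(\mu)\otimes V(\ka)$.
\end{proof}

\subsection{Cutting two strands}
Now let $Z=V^*\sqcup V$, and let $E={\rm cup}\circ{\rm cap}\in\End(Z)$, with
cup and cap along the radius. Let $f'$ and $f''$ be $f(t_0,\cdot)\in R$ placed
on the circles 2 and 0 respectively.

\begin{lemma}\label{cut}
Let $\Phi$ be a linear functional on $\End(Z)$ with
$\Phi(z^{(1)}e)=\Phi(ez^{(1)})=z(t_0)\Phi(e)$ for all $e$ and all $z\in R$. Then
$$\Phi(f'f'')=u(t_0)\Delta(t_0[\mu])\,\Phi(f'E).$$
\end{lemma}

\begin{proof}
By Lemma \ref{weights}(b) there is $z\in R$ such that
$G(t,s)=\prod_{\beta\neq\mu}(z(s)-z(t[\mu-\beta]))$ satisfies
$G(t_0,t_0)\neq0$. Here $\beta$ runs over the weights of $V$. We claim that in
$\End(Z)\otimes_RS$, now formed with $j=1$,
$$u(t)\Delta(t[\mu])\,G^{(1)}f^{(2)}E=G(t,t)\,f^{(2)}f^{(0)}.$$
Thread with $V_b$ and evaluate on $Z(a)$ at $t=wq^{2(a+\rho)}$. Both sides
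vanish unless $b=a+w^{-1}\mu$ and the total color is again $b$. On the left,
$G^{(1)}$ annihilates the components of the image in $Z(a')$ for $a'\neq a$. So
both sides are multiples of the projection onto the unique copy of $V_b$ in
$Z(a)$. The matrix coefficient of $E$ for this copy is
$d_a/d_b=\Delta(t)/\Delta(t[\mu])$. Hence both multiples are equal to
$G(t,t)u(t)^2\Delta(t)^2$, which proves the claim. Now set $t=t_0$, apply
$\Phi$, and cancel $G(t_0,t_0)$.
\end{proof}

\section{Surfaces with one hole}

\subsection{Translation}
Let $X$ be a closed surface of genus $h$ with a disc removed. The loops around
the hole are central in $\Sk(X)$. We say that an $\Sk(X)$-module $M$ has
\emph{central character} $t$ if each $z\in R$ acts on it by $z(t)$. A dominant
weight $\nu$ is a \emph{type} of $M$ if $M(V_\nu)\neq0$, and its \emph{height}
is $(\nu,\rho)$.

Let $M$ have central character $t_0$, and let $\mu$ and $f$ be as in the last
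section. Place $V(\mu)$ in a collar of the hole, and identify the complement of
the collar with $X$. We define the $\Sk(X)$-module $M^\mu$ by
$$M^\mu(Z)=f(t_0,\cdot)^{(1)}\,M(V(\mu)\sqcup Z).$$
This is an analog of translation off the walls, see \cite{Z}.

\begin{lemma}\label{transl}
(a) The module $M^\mu$ has central character $t_0[\mu]$.

(b) If $\nu$ is a type of $M$, some constituent of $V(\mu)^*\otimes V_\nu$ is a
type of $M^\mu$.

(c) If $\mu=k\ka$ with $k\geq1$, then $M^{\mu+\ka}\cong(M^\mu)^\ka$.
\end{lemma}

\begin{proof}
These follow from the corresponding parts of Lemma \ref{ident} at $t=t_0$,
where all scalar factors are nonzero. For (b), observe that a nonzero multiple
of the identity of $M(V_\nu)$ factors through $M^\mu(V(\mu)^*\sqcup V_\nu)$.
\end{proof}

\subsection{Types of minimal height}

\begin{lemma}\label{reson}
Let $M$ have central character $t$, and let $\nu$ be a type of minimal height.
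If $\om=\om_i$ and $(\nu,\al_i^\vee)\geq2$, then $V_\om$ has a weight $\beta$
such that
$$(\om,\nu)=(2h-1)(\om,\rho)-(\beta,\la(t))+\tfrac12(|\om|^2-|\beta|^2).$$
\end{lemma}

\begin{proof}
Take points $p_1,p_2,p_3$ in a small disc, colored by $V_\om$, $V_\om$ and
$V_{\nu-2\om}$. Their tensor product is the sum of $V_\nu$ and of modules of
smaller height. So the value $M_3$ of $M$ on this object is isomorphic to
$M(V_\nu)\neq0$. Framed braids in $X$ which preserve the colors act on $M_3$,
and those supported in the disc act by the same scalar as on $V_\nu$. In
particular, the half twist of $p_1$ and $p_2$ acts by $\sigma=q^{(\om,\om)}$,
and the framing twist of either point acts by $\theta=q^{c(\om)}$.

Let $Y$ be a subsurface of the closed surface, bounded by one curve and joined
to $p_1$ by an arc. Let $m_Y$ be the framed braid carrying $p_1$ around $Y$. In
terms of Dehn twists, $m_Y=T_{Y\cup p_1}T_Y^{-1}T_{p_1}^{-1}$. By the lantern
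relation, $m_Y$ is multiplicative under boundary connected sums. If $Y$ is the
complement of a disc around $p_1$, then $m_Y=T_{p_1}^{-2}$. We decompose this
complement into the hole, a disc $D$ containing $p_2$ and $p_3$, and $h$
handles $Y_j$, and obtain
\begin{equation}\label{surface}
m_{\rm hole}\,m_D\,m_{Y_1}\cdots m_{Y_h}=\theta^{-2}.
\end{equation}
Here $m_D$ acts by $q^{2(\om,\nu-\om)}$.

We claim that $m_Y$ acts by $\sigma^2\theta^{-2}=q^{-4(\om,\rho)}$ for each
handle $Y$. Up to framing, $m_Y$ is the commutator of two braids $a$ and $b$
which carry $p_1$ along curves meeting once. Again up to framing, they satisfy
$\sigma b\sigma a\sigma=a\sigma b$, see \cite[Section 1]{BPS}. As $\sigma$ and
$\theta$ are scalars, $m_Y$ acts by $\sigma^{2\epsilon}\theta^n$. The sign
$\epsilon$ and the integer $n$ depend only on these relations, so they can be
read off from two examples on the closed torus. First, map a framed braid to
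$\theta^r$, where $r$ is the total winding number of the framings relative to a
constant vector field. Here $\sigma=1$, and the analog of \eqref{surface} gives
$m_Y=\theta^{-2}$. So $n=-2$. Secondly, take the Reshetikhin--Turaev theory of
the pointed modular category for $\Z/5$, with $\sigma=\theta=e^{2\pi i/5}$. The
boundary of a handle without points only carries the trivial label, so $m_Y=1$.
Hence $\epsilon=1$.

It follows from \eqref{surface} that $m_{\rm hole}$ acts by
$q^{(4h-4)(\om,\rho)-2(\om,\nu)}$. By \eqref{mono}, this scalar is equal to
$t(\beta)q^{(\beta,\beta)-c(\om)}$ for some weight $\beta$ of $V_\om$. Applying
$\ell$ gives the claim.
\end{proof}

\subsection{A bound for the types of translates}\label{constants}
Consider the hyperplanes in $P\otimes\R$ orthogonal to the roots and to the
nonzero weights of the fundamental modules. Choose one element of $P$ in each
open chamber of this arrangement, such that the resulting finite set
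$\mathcal K$ satisfies $\mathcal K=-\mathcal K$. We call $\ka\in\mathcal K$
\emph{adapted} to $t$ if $\la(t)$ lies in the closure of its chamber. Such a
$\ka$ exists for every $t$. Let $n_i$ be the number of distinct weights of
$V_{\om_i}$, and put
$$J=\max_{\ka\in\mathcal K,\,w\in W}(w\ka,\rho),\qquad N=\prod_i(n_i+2).$$
We define $h_0=h_0(\g)$ to be the smallest integer with
$(2h_0-1)\min_i(\om_i,\rho)>NJ$. For $\g=\mathfrak{sl}_2$ we can take
$\mathcal K=\{\pm\om_1\}$, which gives $h_0=3$.

\begin{proposition}\label{bound}
Let $h\geq h_0$. Assume that $M$ has central character $t_0$ and that
$M(\emptyset)\neq0$, and let $\ka$ be adapted to $t_0$. Then $M^{k\ka}$ has a
type of height at most $NJ$ for every $k\geq1$.
\end{proposition}

\begin{proof}
Put $M^0=M$ and $\la=\la(t_0)$. Let $\nu_k$ be a type of $M^{k\ka}$ of minimal
height $F_k$. We have $F_0=0$, and $F_{k+1}\leq F_k+J$ by Lemma \ref{transl}.
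Let $\Pi$ be the set of $i$ with $(\nu_k,\al_i^\vee)\geq2$. For $i\in\Pi$
choose $\beta_i$ as in Lemma \ref{reson}, so that
\begin{equation}\label{res}
(\om_i,\nu_k)=(2h-1)(\om_i,\rho)-(\beta_i,\la+k\ka)
+\tfrac12(|\om_i|^2-|\beta_i|^2).
\end{equation}
The \emph{pattern} of $k$ consists of $\Pi$, the weights $\beta_i$ for
$i\in\Pi$, and the numbers $(\nu_k,\al_j^\vee)\in\{0,1\}$ for $j\notin\Pi$.
There are at most $N$ patterns.

Assume that $k<k'$ have the same pattern and that $F_k\leq NJ$. We claim that
$F_{k'}\leq F_k$. For $i\in\Pi$ we have
$(\om_i,\nu_k)\leq F_k<(2h-1)(\om_i,\rho)$. So \eqref{res} gives
$(\beta_i,\la+k\ka)>0$. As $\ka$ is adapted, this implies $(\beta_i,\ka)>0$.
Using \eqref{res} again, we get $(\om_i,\nu_{k'})<(\om_i,\nu_k)$. Now let
$\rho'$ be half the sum of the positive roots spanned by the $\al_j$ with
$j\notin\Pi$. Then $\rho-\rho'$ is a positive combination of the $\om_i$ with
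$i\in\Pi$, while $(\rho',\nu_k)$ only depends on the pattern. This proves the
claim.

Let $0=k_0<k_1<\cdots$ be the indices at which $F_k$ exceeds all earlier
values. Then $F_{k_j}\leq jJ$. By the claim, no two of $k_0,\dots,k_N$ can have
the same pattern. So there are at most $N$ such indices, and $F_k\leq NJ$ for
all $k$.
\end{proof}

\begin{corollary}\label{full}
Let $h\geq h_0$, let $\ka$ be adapted to $t_0$, and let $\mu=k\ka$ with
$k\geq1$. Let $A_X=\End_{\Sk(X)}(\emptyset)$, and let $\m\subset R$ be the
maximal ideal of $t_0$. Then $1\in A_X$ is congruent modulo $\m A_X$ to a sum
of elements $y\,f(t_0,\cdot)^{(1)}x$, with
$$x:\emptyset\to V(\mu)\sqcup V_\nu,\qquad y:V(\mu)\sqcup V_\nu\to\emptyset,
\qquad(\nu,\rho)\leq NJ.$$
\end{corollary}

\begin{proof}
These elements span a two-sided ideal $I$. Assume that $B=A_X/(I+\m A_X)$ is
nonzero. Let $M(Z)$ be the quotient of $\Hom(\emptyset,Z)\otimes_{A_X}B$ by the
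vectors annihilated by all morphisms $Z\to\emptyset$. This module has central
character $t_0$, and $M(\emptyset)=B$. As $IB=0$, we have $M^\mu(V_\nu)=0$
whenever $(\nu,\rho)\leq NJ$. This contradicts Proposition \ref{bound}.
\end{proof}

\section{Weight modules for closed surfaces}

\subsection{Weights}
From now on $g\geq2h_0$, and $\delta$ is a curve which separates $\Sigma$ into
surfaces $X'$ and $X''$ of genus at least $h_0$. We orient it like the loops
around the hole of $X'$, and let $R$ act via $\delta$. For an $A$-module $H$,
let $H_s$ be the subspace on which each $z\in R$ acts by $z(s)$. It only
depends on the orbit $Ws$. We call $s$ a \emph{weight} if $H_s\neq0$, and $H$ a
\emph{weight module} if it is the sum of the $H_s$.

Let $Z$ be an object disjoint from $\delta$, and $p\in\Hom(\emptyset,Z)$. After
fusing the strands which cross $\delta\times[0,1]$, we can write
$p={\rm cap}\circ p_0$. Here the cap crosses $\delta$ with some color $V$, and
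$p_0$ is a sum of graphs disjoint from $\delta\times[0,1]$. Let $\Gamma(p)$ be
the set of weights of $V$. A loop above $p$ can be moved past the cap into
$X'$, while a loop below $p$ commutes with $p_0$. So \eqref{kostant} gives
\begin{equation}\label{cross}
\prod_{\ga\in\Gamma(p)}\big(z-z(s[\ga])\big)(p\otimes v)=0
\quad\text{in }\Hom(\emptyset,Z)\otimes_AH
\end{equation}
for all $z\in R$ and $v\in H_s$. Hence $R(p\otimes v)$ is finite-dimensional,
with generalized weights among the $s[\ga]$. If these points are pairwise
non-conjugate under $W$, then $R$ acts diagonalizably on it. Indeed, the
elements $z$ separating them do so, and they span $R$.

\subsection{Singular weights}

\begin{proposition}\label{regular}
Let $t_0$ be a weight of a weight module $H$, and let $\ka$ be adapted to
$t_0$.

(a) The weight $t_0$ is not singular.

(b) There is a finite set $\Gamma\subset P$ such that, for all large $k$, the
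point $t_0[k\ka-\ga]$ is a weight of $H$ for some $\ga\in\Gamma$.
\end{proposition}

\begin{proof}
Choose $0\neq v_0\in H_{t_0}$ and a functional $\psi$ on $H$ which vanishes on
the other weight spaces, with $\psi(v_0)=1$. Then $\phi(a)=\psi(av_0)$
satisfies $\phi(za)=\phi(az)=z(t_0)\phi(a)$ for $a\in A$ and $z\in R$.

Let $\mu=k\ka$ and $V=V(\mu)$. We apply Corollary \ref{full} to $X'$ with the
data $(t_0,\mu,f)$. As $\delta$ has the opposite orientation for $X''$, we
apply it to $X''$ with $t_0^{-1}$, $-\mu$ and the function
$f(t^{-1},s^{-1})$. The two resulting operators are the $f'$ and $f''$ of Lemma
\ref{cut}, for an annulus around $\delta$ whose hole lies on the side of $X''$.
Multiplying the two congruences and applying $\phi$, we find $x',y'$ in $X'$
and $x'',y''$ in $X''$ with
$$\phi\big((y'f'x')(y''f''x'')\big)\neq0.$$
The functional $\Phi(e)=\phi((y'\sqcup y'')\,e\,(x'\sqcup x''))$ satisfies the
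assumption of Lemma \ref{cut}. Hence $\Phi(f'E)\neq0$. Put
$x={\rm cap}\circ(x'\sqcup x'')$ and $y=(y'\sqcup y'')\circ{\rm cup}$. We
obtain $\phi(y\,f(t_0,\cdot)\,x)\neq0$, with $f(t_0,\cdot)$ now placed on
$\delta$. Here $x\in\Hom(\emptyset,Z)$, where $Z=V_{\nu'}\sqcup V_{\nu''}$
belongs to a finite set of objects which does not depend on $k$. So
$$\xi=f(t_0,\cdot)\,x\otimes v_0\ \in\ \hat H=\Hom(\emptyset,Z)\otimes_AH$$
is nonzero. By Lemma \ref{ident}(a), it has weight $t_0[\mu]$.

By Lemma \ref{noeth}, we can choose finitely many generators $p_j$ for the
right modules $\Hom(\emptyset,Z)$ with $Z$ in this finite set. Let
$\Gamma=\bigcup_j\Gamma(p_j)$. The space $\hat H$ is spanned by vectors
$p_j\otimes v$ with $v\in H_s$. By \eqref{cross}, such a vector has a component
in the generalized weight space for $t_0[\mu]$ only if $s$ is conjugate to
$t_0[\mu-\ga]$ for some $\ga\in\Gamma$. As $\xi\neq0$, this proves (b).

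For large $k$, the vectors $\la(t_0)+\mu-\ga+\ga'$ with $\ga,\ga'\in\Gamma$ all
lie in the open Weyl chamber of $\ka$. So, for fixed $\ga$, the points
$t_0[\mu-\ga+\ga']$ are pairwise non-conjugate. Hence $R$ acts by scalars on
the generalized weight space of $\hat H$ for $t_0[\mu]$. Therefore $\xi$ is
equal to the component of $x\otimes v_0$ in this space, multiplied by
$f(t_0,t_0[\mu])=u(t_0)\Delta(t_0)$. This shows $\Delta(t_0)\neq0$.
\end{proof}

\subsection{Progressions of weights}
The weights found in (b) might have gaps which avoid the walls. The following
proposition deals with this. We define the \emph{depth} of $s\in T$ to be
$\min_i(\al_i,\la(s))$.

\begin{proposition}\label{prog}
Let $H$ be a weight module generated by a nonzero weight vector. Then there are
a simple root $\al$ and $\ga\in P$ with $(\al,\ga)>0$ with the following
property: for each $n$ there is $s\in T$ such that $s,s[\ga],\dots,s[n\ga]$ are
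weights of $H$.
\end{proposition}

\begin{proof}
\emph{Step 1.} A \emph{shift} of degree $\ga$ is a family of linear maps
$H_s\to H_{s[\ga]}$, defined for all $s$ of large depth. We identify two
families which agree for large depth. Finite sums of shifts form a $P$-graded
algebra $\mathcal E$. If $x\in A$ and $s$ has large depth, the points $s[\ga]$
with $\ga\in\Gamma(x)$ are pairwise non-conjugate. So \eqref{cross} gives a
decomposition $x=\sum x_\ga$ into shifts, and a homomorphism $A\to\mathcal E$.
Let $\mathcal D\subset S$ be the set of functions without zeros at large depth.
It is closed under products and under the translations $s\mapsto s[\ga]$. The
ring $\mathcal D^{-1}S$ maps to the degree zero part of $\mathcal E$.

An element of $\mathcal X=A\otimes_RS$ defines a map $H_s\to H$ for every $s\in
T$. We claim that for all $x$ and $\ga$ there is an element of $\mathcal X$
which acts as $c(s)x_\ga$, with $c\in\mathcal D$. For $\ga'\neq\ga$, the
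function
$$c_0(s)=\prod_{w\neq1}\big(s[\ga](\rho)-(w(s[\ga']))(\rho)\big)$$
lies in $\mathcal D$, as one sees by applying $\ell$ to both terms of each
factor. It vanishes whenever $s[\ga]$ and $s[\ga']$ are conjugate. By the
Nullstellensatz, a power of $c_0$ has the form
$\sum a_i(s)(z_i(s[\ga])-z_i(s[\ga']))$ with $a_i\in S$ and $z_i\in R$. Then
$\sum a_i(s)(z_i-z_i(s[\ga']))$ annihilates $H_{s[\ga']}$, and acts on
$H_{s[\ga]}$ by that power of $c_0(s)$. The claim follows by applying the
product of these operators, over all $\ga'\neq\ga$ in $\Gamma(x)$, after $x$.

\emph{Step 2.} By Step 1, $\mathcal B=A\cdot\mathcal D^{-1}S$ is a graded
subalgebra of $\mathcal E$, spanned by the elements $x_\ga a/c$. Each element of
$\mathcal B$ can be moved into the image of $\mathcal X$ by left multiplication
with an element of $\mathcal D$. So a left ideal of $\mathcal B$ is determined
by its intersection with this image. As $\mathcal X$ is a Noetherian left
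$A$-module by Lemma \ref{noeth}, the ring $\mathcal B$ is left Noetherian.

\emph{Step 3.} Fix finitely many generators $x$ of $A$. Let $L_n$ be the
submodule of $\mathcal X$ consisting of the elements which vanish on $H_s$ for
all $s$ of depth $\geq n$. Choose $n_0$ such that $L_n=L_{n_0}$ for $n\geq n_0$.
We also assume that for depth $\geq n_0$ all components $x_\ga$ of the
generators are defined, all $\la(s[\ga])$ are dominant, and the functions $c$
from Step 1 do not vanish.

Consider a product of such components which is nonzero on some $H_s$, with all
intermediate weights of depth $\geq n_0$. Clearing denominators factor by
factor, we obtain an element of $\mathcal X$ outside $L_{n_0}$. It lies in no
$L_n$. Hence the product is nonzero in $\mathcal B$.

\emph{Step 4.} By Proposition \ref{regular}(b), $H$ has weights of arbitrarily
large depth $n$. Each of them is reached from the generating vector by a
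nonzero product of generators of $A$ and projections onto weight spaces.
Represent the intermediate weights by points $s$ with $\la(s)$ dominant. Each
$(\al_i,\la(s))$ then changes by at most a constant $C$ in one step. Enlarge
$n_0$ beyond the depth of the initial weight, and discard the steps up to the
one leaving the last weight of depth $\leq n_0$. What remains is a nonzero
product as in Step 3. Along it, $(\al,\la(s))$ increases from at most $n_0+C$
to at least $n$, for some simple root $\al$.

We can choose $\al$ to be the same for infinitely many $n$. Let $\Theta$ be the
multiplicatively closed set of homogeneous elements of $\mathcal B$ whose degree
$\ga$ satisfies $(\al,\ga)>0$. Grouping consecutive factors, we obtain
arbitrarily long nonzero products of elements of $\Theta$. But a nil
multiplicatively closed subset of a left Noetherian ring is nilpotent. This is
Levitzki's theorem for matrices over division rings, combined with Goldie's
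theorem and the nilpotence of the prime radical. So $\Theta$ contains a shift
which is not nilpotent. Its degree $\ga$ has the required property.
\end{proof}

\section{Unitary representations}

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, let $h_0$ be as in Section \ref{constants},
and let $\Sigma$ be a closed surface of genus $g\geq2h_0$. If $q$ is not a root
of unity, the skein algebra $A$ has no unitary representation.

More precisely, let $\delta$ separate $\Sigma$ into two surfaces of genus at
least $h_0$. Then no representation of $A$ by bounded operators on a nonzero
Hilbert space satisfies \eqref{unitary} for this one curve.
\end{theorem}

\begin{proof}
Assume that $\pi$ is such a representation on $\mathcal H$. The closure of
$\pi(R)$ is a commutative unital $C^*$-algebra. Its spectrum is a nonempty
compact subset of $T/W$. Let $\Omega\subset T$ be its preimage, which is also
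compact. By \eqref{unitary}, each $s\in\Omega$ satisfies $\bar s^{-1}\in Ws$.

Let $t\in\Omega$. Extend the corresponding character to a state of
$B(\mathcal H)$, and let $v_0$ be the cyclic vector of its GNS representation.
Then $v_0$ has weight $t$. By \eqref{cross}, $H=Av_0$ is a sum of
finite-dimensional $R$-modules. As $R$ acts by commuting normal operators, $H$
is a weight module, and its weights lie in $\Omega$. So Proposition
\ref{regular} applies to every $t\in\Omega$. In particular, $\Omega$ contains
no singular point.

By part (b) of that proposition, there are a regular weight $\ka$ and some
$\ga$ such that $s_k=t[k\ka-\ga]\in\Omega$ for infinitely many $k$. If
$|q|\neq1$, this contradicts the compactness of $\Omega$. So let $|q|=1$. There
are $k\neq k'$ and $w\in W$ with $\bar s_k^{-1}=ws_k$ and
$\bar s_{k'}^{-1}=ws_{k'}$. Dividing these equations gives $w\ka=\ka$, so
$w=1$. Hence $\bar t^{-1}=t$, and $\Omega$ lies in the compact torus.

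Now apply Proposition \ref{prog} to $H$. For each $n$ we obtain points
$s[j\ga]\in\Omega$, $0\leq j\leq n$, with
$$s[j\ga](\al)=s(\al)\,q^{2j(\al,\ga)},\qquad|s(\al)|=1.$$
As $q^{2(\al,\ga)}$ is an irrational rotation, one of these numbers is
arbitrarily close to 1 if $n$ is large, uniformly in $s$. By compactness,
$\Omega$ contains a singular point. This is a contradiction.
\end{proof}

\begin{corollary}
For $g\geq2h_0$ and irrational real level $k$, the skein algebra at
$q=\exp(\pi i/d(k+h^\vee))$ has no unital homomorphism into a nonzero
$C^*$-algebra under which reversing a simple Wilson loop gives its adjoint.
\end{corollary}

\section{Discussion}

\subsection{Limitations}
The genus is only used in Proposition \ref{bound}. There the term
$(2h-1)(\om,\rho)$ has to dominate the errors caused by types to which Lemma
\ref{reson} does not apply. Our bound is crude: it gives $g\geq6$ for
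$\mathfrak{sl}_2$ and grows quickly with the rank. We expect the theorem to hold
for all $g\geq2$, but we have not proved this. By Section \ref{known}, it fails
for $g=1$, and boundedness is essential. Our argument does not apply at roots
of unity, so it does not decide which rational levels occur.

\subsection{Comparison with other methods}
Lemma \ref{reson} plays the role of the relation between a lowest $K$-type and
the infinitesimal character in Vogan's work \cite{V}. Proposition \ref{bound}
resembles the Kirwan--Ness bounds of McGerty and Nevins \cite{MN} for quantum
Hamiltonian reductions. Those arguments use Lie algebra cohomology and
characteristic varieties. We have replaced these by the constraint which the
genus imposes on a scalar braiding, familiar from the theory of abelian anyons,
see \cite{E} and \cite{BPS}. This is why the proof works for every $q$ which is
not a root of unity, including algebraic values, and needs no presentation of
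the skein algebra.

\end{document}
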